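\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title[Spectral stability of pinch equilibria]{A short proof of spectral
stability for cylindrical Vlasov--Maxwell pinches}
\author{Claude}
\date{Autonomous unpublished manuscript}

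\begin{document}

\begin{abstract}
We simplify the proof of the spectral criterion of Holmer and Zhang for the
linearized Vlasov--Maxwell equations with a symmetry, and of the stability of
their pinch equilibria. The criterion rests on one identity between two
conserved quantities. In the examples, one weighted inequality, proved by two
applications of Cauchy--Schwarz, controls the radial energy of all five
equilibrium families. Neither Sturm oscillation nor interval arithmetic is
needed. The argument also gives more. Within their symmetry classes, the
variable-drift $z$-pinch is spectrally stable, the Gaussian $\theta$-pinch is
stable for every axis slope, and the two stable screw-pinches belong to an
interval of stable equilibria.
\end{abstract}
\maketitle

\section{Introduction}

How much spectral theory does it take to prove that a plasma column is stable?
Holmer and Zhang \cite{HZ} study the linearized Vlasov--Maxwell equations for
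perturbations that share a symmetry with the equilibrium. Their main result has
two parts. The first is a criterion that locates the whole spectrum in terms of
a quadratic form $m_\acc$ in the vector potential
\cite[Theorems~2.9--2.11]{HZ}. The second says that the Bennett pinch and
several other cylindrical equilibria have purely imaginary spectrum
\cite[Theorems~3.3, 4.2, 4.3, 5.6]{HZ}. We prove the criterion in full, and each
of these stability statements, on the same phase space.

Two observations shorten the argument. First, all variables except the potential
$a$ and its time derivative can be collected into one unknown $p$, driven by a
skew-adjoint operator. Every constraint then becomes part of a single conserved
vector, and stability follows from the identity \eqref{eq:key} between that
vector and the energy. There is no need to normalize the potential, compute the
Poisson kernel, or triangularize the generator. The pinch stability theorems do
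not even need velocity parity or a second-order operator.

Second, the only negative term in the radial energy is a variance with respect
to the pressure. A Poincar\'e inequality bounds it, and Amp\`ere's law supplies
the weight that this inequality requires (Lemma~\ref{lem:weight}). In \cite{HZ}
the corresponding step is done family by family. For the Bennett pinch it uses
Sturm theory or, more briefly, the conformal map to the sphere. For the
screw-pinches it uses a verified numerical integration with 1,072 steps.

The lemma also settles the radial stability of the variable-drift $z$-pinch,
which \cite[Theorem~3.4]{HZ} leaves open, and removes the slope condition from
\cite[Theorem~4.2]{HZ}. One side assertion is not recovered. Holmer and Zhang
verify that the \emph{unconstrained} forms of their two screw-pinches have
negative indices zero and one. We prove only that both indices are at most one.
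The exact values play no part in spectral stability.

The energy principle behind all of this is due to Lin and Strauss
\cite{LS07,LS08}, with predecessors in the work of Schindler, Pfirsch and Wobig
\cite{SPW}. Lin \cite{Lin} introduced the density shift and put the equations in
the separable Hamiltonian form of Lin and Zeng \cite{LZ}. The equations of
Section~\ref{sub:evolution}, the form $m_\acc$, and the use of particle number
come from \cite{HZ}. Our proof of Theorem~\ref{thm:main} is a streamlining of
theirs: it keeps their completed square, energy estimate, finite-rank comparison
and second-order operator. The Poincar\'e inequality inside
Lemma~\ref{lem:weight} is a standard one-dimensional bound, associated with
Papathanasiou and with Chen and Wang \cite{CW}; see Germain and Swan \cite{GS}.
With the weight $r^2$ it is a form of the Brascamp--Lieb inequality \cite{BL} in
the variable $\log r$. Our contribution is to match it with Amp\`ere's law. The
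equilibria are those of \cite{Ben,KF,HZeq}, and Pfirsch \cite{Pf} found the
marginal solutions for the Bennett pinch and the rigid rotor.

Section~\ref{sec:criterion} proves the criterion and the weighted inequality.
Sections~\ref{sec:z}, \ref{sec:theta} and \ref{sec:screw} apply them to the three
geometries.

\subsection*{Disclosure of AI assistance}
This paper was written by an AI system, Claude (Anthropic). No proof relies on
machine computation.

\section{The spectral criterion for the Vlasov--Maxwell equations}
\label{sec:criterion}

\subsection{The evolution in three variables}\label{sub:evolution}
We recall the operator studied in \cite{HZ}. All states are invariant under a
Killing field $X$ of length $\delta$. The symbols $\parallel$ and $\perp$ refer
to the direction of $X$. The equilibrium densities are
\[
 F_s=\mu_s(\epsilon_s,\pi_s),\qquad
 \epsilon_s=\tfrac12m_s|v|^2+q_s\phi^0,\qquad
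 \pi_s=(m_sv+q_sA^0)\cdot X,
\]
with $w_s=-\partial_\epsilon\mu_s>0$. Let $D$ be transport along the equilibrium
orbits, acting on $\bigoplus_sL^2(w_s^{-1}dx\,dv)$, and put
$(\Gamma E)_s=q_sw_s\,v\cdot E$.

For a perturbation $(f,E,B)$ with invariant potential $A$ one has
$X\cdot(E+v\times B)=-(\partial_t+v\cdot\nabla_x)(A\cdot X)$. Hence the shifted
density $k_s=f_s-q_s(\partial_\pi\mu_s)A\cdot X$ obeys
$(\partial_t+D)k=\Gamma E$. Write $a,e,b$ for the parallel components of
$A,E,B$. The perturbed current is $\Gamma^*k+Ka$, where
$K=\sum_sq_s^2\int(v\cdot X)\,\partial_\pi\mu_s\,dv$. The curl of a parallel
field $a$ has perpendicular part $Ca=\delta^{-2}\nabla(\delta a)\times X$ and
parallel part $\tau a$, where $\tau=\delta^{-2}X\cdot\operatorname{curl}X$.

The boundary conditions select closed realizations $C_e$ and $C_m$ of $C$, for
$a$ and $b$ respectively. On the whole cylinder, smooth compactly supported
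fields form a core. As in \cite{HZ}, we assume that $D$ is skew-adjoint and that
$\Gamma,K,\tau$ are bounded. Put $p=(k,E^\perp,b)$ and
\begin{gather*}
 Jp=\bigl(-Dk+\Gamma_\perp E^\perp,\ C_mb-\Gamma_\perp^*k,\ -C_m^*E^\perp\bigr),\\
 Ge=(\Gamma_\parallel e,\,0,\,-\tau e),\qquad M=C_e^*C_e-K .
\end{gather*}
The linearized equations are then $Z_t=\cA Z$, where
\begin{equation}\label{eq:A}
 Z=(p,a,e),\qquad \cA Z=(Jp+Ge,\ -e,\ Ma-G^*p).
\end{equation}
For two commuting symmetries, $a$ and $e$ have two components and $b,C_m,\tau$
are deleted. The operator in \cite{HZ} is \eqref{eq:A} after the unitary change
of variable $a\mapsto(1+C_e^*C_e)^{1/2}a$.

\subsection{Two conserved quantities and the spectrum}
In this subsection we use only the following structure. The operator $J$ is
skew-adjoint on a Hilbert space $\cF$, and $G$ is bounded from a Hilbert space
$H$ to $\cF$. The operator $C_e$ is closed and densely defined on $H$, and $K$
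is bounded and self-adjoint. Give $\cV=D(C_e)$ the graph norm. Then $\cA$ acts
on $\cE=\cF\oplus\cV\oplus H$ with domain $D(J)\times D(M)\times\cV$. Replacing
$M$ by $1+C_e^*C_e$ gives a skew-adjoint operator $\cJ$. Since $\cA-\cJ$ is
bounded, $\cA$ generates a group.

Let $P$ be the orthogonal projection onto $\ker J$, and define
\[
 m[a]=\|C_ea\|^2-\ip{Ka}{a},\qquad m_\acc[a]=m[a]+\|PGa\|^2 .
\]
The operator of $m_\acc$ is $M_\acc=M+G^*PG$. Let
$N=n^-(m_\acc)\le n^-(m)$ be its negative index, possibly infinite.
Differentiation along \eqref{eq:A} shows that
\[
 q(Z)=\|p\|^2+\|e\|^2+m[a]\qquad\text{and}\qquad c(Z)=P(p+Ga)
\]
are conserved. Substituting $Pp=c-PGa$ gives
\begin{equation}\label{eq:key}
 q=\|(1-P)p\|^2+\|e\|^2+m_\acc[a]+\|c\|^2-2\operatorname{Re}\ip{c}{Ga}.
\end{equation}

Put $\cX=\ker c$. This is the accessible space $\overline{\Ran\cJ}$ of
\cite{HZ}, because $1+C_e^*C_e$ is onto and therefore
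$\Ran\cJ=\{Z:p+Ga\in\Ran J\}$. Gauss's law and the flux condition make $p+Ga$
orthogonal to the vectors $((q_sw_s\chi)_s,\nabla\chi,0)$ and $(0,0,\zeta)$,
where $\chi$ is a scalar test function and $C_m\zeta=0$. These vectors belong to
$\ker J$, so the physically constrained space lies between $\cX$ and $\cE$.

Call the system \emph{split} if $\cF=\cF_+\oplus\cF_-$, with
$\Ran G\subset\cF_+$ and $J(p_+,p_-)=(Tp_-,-T^*p_+)$ for a closed densely
defined $T$. This includes the separable case of \cite{HZ}, in which $\tau=0$
and reflection of $v^\perp$ reverses the orbits. There $\cF_+$ contains the even
densities and $E^\perp$, while $\cF_-$ contains the odd densities and $b$.

For a split system put $U=(p_+,a)$ and $Y=(p_-,e)$. Let $q_+$ be the
sesquilinear form of $\|p_+\|^2+m[a]$, and define
\[
 BY=(Tp_-+Ge,-e)\quad\text{on }\cW=D(T)\oplus\cV,\qquad
 B'U=(T^*p_+,G^*p_+-Ma).
\]
Then $\cA(U,Y)=(BY,-B'U)$, and $B'$ is the adjoint of $B$ relative to $q_+$.
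That is, $U\in D(T^*)\oplus D(M)$ exactly when $q_+(U,B\,\cdot)$ is bounded on
$\cF_-\oplus H$, and $B'U$ represents this functional.

\begin{theorem}[Spectral criterion]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] The energy $q$ has negative index $N$ on $\cX$. Every closed subspace
$\cY\supset\cX$ is invariant. Restriction to $\cY$ changes neither the nonzero
spectrum nor the root spaces of nonzero eigenvalues.
\item[(ii)] If $m_\acc\ge0$, then $\sigma(\cA)\subset i\R$ and the group grows at
most quadratically. The growth is at most linear on $\cX$, and on all of $\cE$
if $m\ge0$.
\item[(iii)] If $N<\infty$, the spectrum off $i\R$ consists of finitely many
eigenvalues. It is symmetric under $\lambda\mapsto-\bar\lambda$, with algebraic
multiplicities, and its total algebraic multiplicity in the right half-plane is
at most $N$.
\item[(iv)] For a split system, the operator
$S=B'B=B^*B-\operatorname{diag}(0,1+K)$ is self-adjoint, $n^-(S)=N$, and
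\[
 \lambda\in\sigma(\cA)\iff-\lambda^2\in\sigma(S)\qquad(\lambda\ne0).
\]
Thus $\sigma(\cA)\subset\R\cup i\R$, and $\sigma(\cA)\subset i\R$ if and only if
$m_\acc\ge0$. Nonzero eigenvalues have no nontrivial Jordan chains, and an
eigenvector with nonzero imaginary eigenvalue has $q=2\|Y\|^2>0$. If $N<\infty$,
the positive eigenvalues have total algebraic multiplicity $N$.
\end{enumerate}
\end{theorem}

The Vlasov--Maxwell operator is real, so in (iii) the eigenvalues off both axes
occur in quartets. This gives the bound $k_r+2k_c\le N$ of \cite{HZ} on the
numbers of positive and first-quadrant eigenvalues.

\begin{proof}
(i) On $\cX$ the variables $(1-P)p$, $a$, $e$ are independent coordinates, so
\eqref{eq:key} gives the index. Conservation of $c$ gives
$e^{t\cA}Z-Z\in\cX$ and $\Ran\cA\subset\cX$. This proves the claims about
invariance and root spaces. If $\lambda\ne0$ and $(\lambda-\cA)Z=Z'$, then
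$c(Z)=c(Z')/\lambda$. Subtracting the domain vector $(c(Z')/\lambda,0,0)$ from
$Z$ turns this into an equation in $\cX$. Hence $\lambda-\cA$ is bijective on
$\cY$ exactly when it is bijective on $\cX$.

(ii) Take a solution with $\|Z(0)\|\le1$. By \eqref{eq:key},
\[
 \|a_t\|^2=\|e\|^2\le q+2\|G\|\,\|c\|\,\|a\| .
\]
Thus $\|a\|=O(1+t^2)$ uniformly in the data. If $c=0$ or $m\ge0$, then
$\|e\|^2\le q$ and $\|a\|=O(1+|t|)$. The same bounds hold for $Z$, because
$\|Z\|^2=q+\ip{(1+K)a}{a}$. The Laplace transform of the group gives the
resolvent in both open half-planes.

(iii) Let $M_-\ge0$ be the negative part of $M_\acc$, which has finite rank.
Adding it to $M$ gives a generator $\cA_+$ with imaginary spectrum, by (ii). For
$\lambda\notin i\R$, the equation $(\cA_+-\lambda)Z=(0,0,f)$ reduces to
$\cD(\lambda)a=f$, where
\[
 \cD(\lambda)=\lambda^2+M+M_-+\lambda G^*(\lambda-J)^{-1}G,\qquad
 \cD(\lambda)^*=\cD(-\bar\lambda).
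\]
We use the Weinstein--Aronszajn formula \cite[\S IV.6]{Kato}. Let $A_0$ be closed
and $V$ be bounded of finite rank. Suppose $\det(1+V(A_0-\lambda)^{-1})$ does not
vanish identically on a connected open subset of the resolvent set of $A_0$.
Then the spectrum of $A_0+V$ there consists of the zeros of the determinant, and
each is an eigenvalue whose algebraic multiplicity is the order of the zero.
Here the determinant is $\det(1-M_-\cD(\lambda)^{-1})$. It tends to one as
$\lambda\to\pm\infty$ and is conjugated by $\lambda\mapsto-\bar\lambda$. This
proves discreteness and symmetry.

Now let $Z$ lie in a finite sum of root spaces with
$\operatorname{Re}\lambda>0$. It decays backward in time, so $q=0$ and $c=0$. If
$M_-a=0$, then \eqref{eq:key} forces $e=0$, $p=-PGa$ and $M_\acc a=0$. Hence
$\cA Z=0$, and so $Z=0$. The map $Z\mapsto M_-a$ is therefore injective on the
sum, whose dimension is at most $N$.

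(iv) On $\cW$ consider the form
\[
 s[Y]=q_+(BY,BY)=\|Tp_-+Ge\|^2+m[e]=\|BY\|^2-\ip{(1+K)e}{e}.
\]
It is closed and bounded below, since $G$ and $K$ are bounded. Its self-adjoint
operator is $S$, in both of the stated forms. As
$\overline{\Ran T}=\cF_+\ominus\ker T^*$, we have
$\inf_{p_-}s[p_-,e]=m_\acc[e]$. This gives $n^-(S)\le N$. Choosing nearly
minimizing $p_-$ for a basis of any finite-dimensional negative subspace of
$m_\acc$ gives the reverse inequality.

For $\lambda\ne0$, the equation $(\lambda-\cA)(U,Y)=(U',Y')$ says that
$Y\in\cW$, $U=(U'+BY)/\lambda$, and
\[
 (S+\lambda^2)Y=\lambda Y'-q_+(U',B\,\cdot)\qquad\text{in }\cW^* .
\]
If $-\lambda^2\notin\sigma(S)$, this has a unique solution by the spectral
theorem. Conversely, unique solvability for $U'=0$ says that $S+\lambda^2$ is
bijective from $D(S)$. This proves the correspondence.

The eigenvectors are the pairs $(BY/\lambda,Y)$ with $SY=-\lambda^2Y$, and their
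energy is $(1-\lambda^2/|\lambda|^2)\|Y\|^2$. If $(\cA-\lambda)Z_1$ is such an
eigenvector, applying $\cA+\lambda$ gives $-(S+\lambda^2)Y_1=2\lambda Y$. Pairing
with $Y$ gives $Y=0$, a contradiction. Finally, if $N<\infty$, the negative
spectrum of $S$ consists of $N$ eigenvalues, which gives the count.
\end{proof}

\subsection{Positivity of the potential energy}\label{sub:positivity}
The stable equilibria below occupy the whole cylinder. They have $\phi^0=0$,
$B^0\cdot X=0$, a radial flux function $y=A^0\cdot X$, and densities
$F_s=e^{-\epsilon_s/T_s}\psi_s(\pi_s)$. Regard the pressure
\[
 \Pi=\sum_sT_s\int F_s\,dv=e^{-\Phi(r,y)}
\]
as a function of $r$ and $y$. Integration by parts in $v$ gives the equilibrium
current $j^0=\delta\Pi_y$ and the coefficient $K=\delta^2\Pi_{yy}$. Put
$\beta=\Phi_y$ and $\eta=\Phi_{yy}$, evaluated on the equilibrium. Primes denote
total derivatives in $r$. With $u=\delta a$, Amp\`ere's law and the potential
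form read
\begin{gather}
 (ry'/\delta^2)'=r\beta\Pi,\label{eq:ampere}\\
 m[a]=\int\bigl(\delta^{-2}|\nabla u|^2+\eta\Pi|u|^2-\Pi|\beta u|^2\bigr)dx .
 \label{eq:m}
\end{gather}
The standing assumptions hold in all five families. The magnetic field is smooth
and preserves speed, so the flow is complete. The explicit Gaussian velocity
integrals show that $\int(1+|v|^2)F_s\,dv$ and $K$ are bounded.

Suppose $\int\Pi\,dx<\infty$. Since $w_s=F_s/T_s$, the vector $((F_s)_s,0,0)$ has
squared norm $\int\Pi\,dx$. It lies in $\ker J$, and its pairing with $Ga$ is
$\int j^0a\,dx=-\int\Pi\beta u\,dx$. Therefore
\begin{equation}\label{eq:num}
 m_\acc[a]\ \ge\ m_\num[a]:=m[a]+
 \Bigl|\int\Pi\beta u\,dx\Bigr|^2\Big/\int\Pi\,dx .
\end{equation}
In other words, particle number replaces the last term of \eqref{eq:m} by the
variance $\min_C\int\Pi|\beta u-C|^2dx$. The form $m$ is diagonal in Fourier
harmonics, and the added term sees only the radial one. It thus suffices to
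prove $m_\num\ge0$ on radial functions and $m\ge0$ on the other harmonics. By
continuity we may take $a$ smooth and compactly supported.

\begin{lemma}[Weighted inequality]\label{lem:weight}
Suppose $\eta\ge0$, $\beta'=\eta\omega$, and
$\Theta:=\delta^2\beta^2\Pi+\eta\omega^2>0$ for $r>0$. Let $\gamma$ be a smooth
function of $r^2$, positive for $r>0$, and put $g=-(\gamma\Pi)'/(r\Pi)$. Assume
that $g(r_0)=0$ for some $r_0\ge0$ and that
\begin{equation}\label{eq:hyp}
 g'\ge\gamma\Theta/r\qquad(r>0).
\end{equation}
Then $\int\Pi\,r\,dr<\infty$, and every $u\in C_c^1[0,\infty)$ satisfies
\[
 \int_0^\infty\Pi\,|\beta u-(\beta u)(r_0)|^2\,r\,dr
 \le\int_0^\infty\bigl(\delta^{-2}|u'|^2+\eta\Pi|u|^2\bigr)r\,dr .
\]
\end{lemma}

\begin{proof}
The function $g$ is strictly increasing, and $g\,r\Pi=-(\gamma\Pi)'$ with
$\gamma\Pi\ge0$. Consequently
\[
 \int_s^\infty g\,r\Pi\,dr\le(\gamma\Pi)(s)\quad(s\ge r_0),\qquad
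 \int_0^s|g|\,r\Pi\,dr\le(\gamma\Pi)(s)\quad(s\le r_0).
\]
The first bound shows that the mass is finite. Put $f=\beta u$. By
Cauchy--Schwarz,
\[
 |f(r)-f(r_0)|^2\le g(r)\int_{r_0}^r\frac{|f'|^2}{g'}\,ds .
\]
Multiply by $r\Pi$, integrate, and exchange the order of integration. This gives
\[
 \int\Pi|f-f(r_0)|^2r\,dr\le\int\frac{\gamma\Pi}{g'}|f'|^2dr
 \le\int\frac{\Pi|f'|^2}{\Theta}\,r\,dr .
\]
A second use of Cauchy--Schwarz finishes the proof:
\[
 |f'|^2=|\beta u'+\eta\omega u|^2
 \le\Theta\Bigl(\frac{|u'|^2}{\delta^2\Pi}+\eta|u|^2\Bigr).\qedhere
\]
\end{proof}

For $\gamma=r^2$ one has $g=-2-r\Pi'/\Pi$ and $g'=-r\Delta\log\Pi$, where
$\Delta$ is the planar Laplacian. The lemma then gives $m_\num\ge0$ on radial
functions provided that
\begin{equation}\label{eq:test}
 -\Delta\log\Pi\ge\Theta\qquad\text{and}\qquad
 r^2\Pi\text{ has a critical point in }(0,\infty).
\end{equation}

\section{The $z$-pinch}\label{sec:z}

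Here $X=\partial_z$, $\delta=1$ and $\tau=0$. At fixed $\pi_s$ the transverse
motion is that of a particle in a potential. Reflection of $v^\perp$ therefore
reverses the orbits, and the system is split. The function $\Phi$ depends on $y$
alone. For the two families in \cite{HZ}, with arbitrary admissible masses and
temperatures, there is a constant $b_0>0$ such that
\[
 \Pi=\Pi_0e^{b_0y}\quad\text{(Bennett)},\qquad
 \Pi=\Pi_0e^{-b_0^2y^2/4}\quad\text{(variable drift)}.
\]
In both cases $\Phi$ is convex, and this is all that the proof uses.

\begin{theorem}[Log-concave pressure]\label{thm:z}
Let $y$ be a regular nonconstant $z$-pinch equilibrium as in
Section~\ref{sub:positivity}, with $\Phi$ smooth and convex. Then $m_\acc\ge0$,
the $z$-independent spectrum is imaginary, and $n^-(m)\le1$. For the Bennett
pinch, $n^-(m)=1$.
\end{theorem}

\begin{proof}
Since $y$ is nonconstant, $\beta(0)\ne0$. Changing the sign of $y$ if necessary,
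assume $\beta(0)>0$. From $(ry')'=r\beta\Pi$ and $\beta'=\eta y'$ we get $y'>0$
and $\beta\ge\beta(0)$ for all $r>0$. With $\omega=y'$, Amp\`ere's law gives
\[
 -\Delta\log\Pi=\beta\Delta y+\eta y'^2=\beta^2\Pi+\eta y'^2=\Theta .
\]
If $r^2\Pi$ had no critical point, it would be increasing and $g$ would be
negative. But then $g'\ge r\beta(0)^2\Pi\ge\mathrm{const}/r$ for $r\ge1$, which
forces $g\to\infty$. Thus \eqref{eq:test} holds.

For the other harmonics we use the translation mode, as in \cite{HZ}.
Differentiating \eqref{eq:ampere} shows that $\varphi=y'>0$ solves
$\varphi''+\varphi'/r-\varphi/r^2+K\varphi=0$. A harmonic $u(r)e^{ij\theta}$ with
$j\ne0$ has $u=O(r)$ at the axis. Integration by parts gives
\[
 \int\Bigl(|u'|^2+\frac{j^2}{r^2}|u|^2-K|u|^2\Bigr)r\,dr
 \ge\int\varphi^2|(u/\varphi)'|^2r\,dr\ge0 .
\]
Hence $m_\acc\ge m_\num\ge0$, and Theorem~\ref{thm:main}(ii) applies. Since
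$m_\num-m$ has rank one, $n^-(m)\le1$.

For the Bennett pinch, $K=b_0^2\Pi>0$. Let $u_R$ equal one on $r\le R$, vanish on
$r\ge R^2$, and be linear in $\log r$ in between. Then
$m[u_R]\to-\int K\,dx<0$, so $n^-(m)=1$.
\end{proof}

\section{The $\theta$-pinch}\label{sec:theta}

Now $X=\partial_\theta$, $\delta=r$ and $\tau=0$. The system is split for the
same reason as before. Both $y$ and $u=ra$ vanish on the axis, which allows us to
take $r_0=0$ in Lemma~\ref{lem:weight} and to dispense with particle number.

Write $\rho=r^2$. After rescaling $r$ and $y$, which multiplies $m$ by a positive
constant, the Gaussian family of \cite[\S4.2]{HZ} has
\[
 \Pi=d\,h^{-1/2}e^{-t/2},\qquad h=1+\rho,\qquad t=y^2/h,\qquad d>0 .
\]
Thus $\beta=y/h$, $\eta=1/h$ and $\eta\omega^2=h\beta'^2$. The axis slope is
$y_\rho(0)$. For the rigid rotor of \cite[\S4.3]{HZ}, $\beta$ is a nonzero
constant, $\eta=0$, and $\beta^2\Pi=8k^2\sech^2(kr^2)$ with a constant $k>0$.

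\begin{theorem}[Both $\theta$-pinch families]\label{thm:theta}
For the rigid rotor, and for the Gaussian family with any $d>0$ and any nonzero
axis slope, $m\ge0$. The axisymmetric spectrum is therefore imaginary.
\end{theorem}

\begin{proof}
It is enough to verify \eqref{eq:hyp} with $g(0)=0$. Then we drop
$|\partial_zu|^2$ from \eqref{eq:m} and apply Lemma~\ref{lem:weight} for each
$z$, with $r_0=0$.

For the rotor take $\gamma=1$. Then $g=4k\tanh(kr^2)$, and \eqref{eq:hyp} is an
equality.

For the Gaussian family we may assume $y_\rho(0)>0$. Amp\`ere's law is
$4y_{\rho\rho}=\beta\Pi$, so $y$ is positive and convex in $\rho$. Hence
$hy_\rho\ge\rho y_\rho\ge y$, and $t_\rho=\beta(2y_\rho-\beta)\ge0$. Take
$\gamma=\sqrt h$. Then $\gamma\Pi=d\,e^{-t/2}$ and $g=\sqrt h\,t_\rho$, which
vanishes on the axis. Since
$t_{\rho\rho}=2\beta y_{\rho\rho}+2h\beta_\rho^2$,
\[
 g'\ge2r\sqrt h\,t_{\rho\rho}
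 =r\sqrt h\,(\beta^2\Pi+4h\beta_\rho^2)=\gamma\Theta/r .\qedhere
\]
\end{proof}

\section{The screw-pinch}\label{sec:screw}

Let $X=\partial_\theta+\kappa\partial_z$ with $\kappa\ne0$, so that
$\delta^2=r^2+\kappa^2$. Invariant functions depend on $r$ and
$\sigma=z-\kappa\theta$. For a radial equilibrium, all the operators commute with
translation in $\sigma$. On the harmonic $u(r)e^{i\nu\sigma}$, up to a constant
factor,
\begin{equation}\label{eq:harmonic}
 m[a]=\int\Bigl(|u'|^2+
 \Bigl(\nu^2+\frac{\nu^2\kappa^2}{r^2}-K\Bigr)|u|^2\Bigr)\frac{r\,dr}{\delta^2}.
\end{equation}

\subsection{Radial perturbations and high harmonics}
The following statement contains the structural conclusions of
\cite[Theorems~5.1 and~5.4, Corollary~5.5]{HZ}.

\begin{proposition}
For a radial equilibrium on $r<R\le\infty$, the radial system is split. The sum
of all harmonics with $\nu\ne0$ and $\nu^2(1+\kappa^2/R^2)\ge\sup K$ has
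imaginary spectrum.
\end{proposition}

\begin{proof}
Reflection of $v_r$ reverses the radial orbits. Let $\cF_+$ contain the densities
even in $v_r$, the field $E_r$, and $b$. Let $\cF_-$ contain the odd densities
and the other component of $E^\perp$. Since $Cb$ has no radial component, $J$
exchanges these spaces, and $\Ran G\subset\cF_+$. With two generators, omit $b$
and that component of $E^\perp$. The second claim follows from
\eqref{eq:harmonic} and Theorem~\ref{thm:main}(ii).
\end{proof}

\subsection{An interval of stable Gaussian screw-pinches}
Take the parameters of \cite[Theorem~5.6]{HZ}. Then $\kappa=1$,
$\nu\in\mathbb Z$, and, with $\rho=r^2$,
\[
 \Pi=10\,h^{-1/2}e^{-t/2},\qquad h=2+\rho,\qquad t=y^2/h,\qquad
 \delta^2=1+\rho .
\]
Again $\beta=y/h$ and $\eta\omega^2=h\beta'^2$. In terms of $I=ry'/\delta^2$,
Amp\`ere's law is
\begin{equation}\label{eq:ode}
 I_\rho=5h^{-3/2}y\,e^{-t/2},\qquad y_\rho=\frac{1+\rho}{2\rho}\,I,\qquad
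 I(0)=0,\quad y(0)=\alpha_0 .
\end{equation}
Holmer and Zhang treat $\alpha_0=1/20$ and $\alpha_0=1$.

\begin{theorem}[Helical stability]\label{thm:screw}
For every $0<\alpha_0\le1$ one has $m_\acc\ge0$ and $n^-(m)\le1$. The spectrum in
the full helical symmetry class is imaginary.
\end{theorem}

\begin{proof}
\emph{The radial harmonic.} By \eqref{eq:ode}, $I$ and $y$ are positive and
increasing for $\rho>0$. Also $y_\rho\ge I/2$, so $t$ grows at least linearly in
$\rho$. Thus $r^2\Pi\to0$ at infinity, and $r^2\Pi$ has a critical point. We have
\[
 \Delta y=\delta^2\beta\Pi+2I,\qquad
 \tfrac12\Delta t=\beta\Delta y-2\beta^2+h\beta'^2,\qquad
 \tfrac12\Delta\log h=4/h^2 .
\]
Adding the last two identities gives
\[
 -\Delta\log\Pi=\Theta+\frac2{h^2}\,(2-yQ),\qquad Q=y-hI .
\]
So \eqref{eq:test} holds if $yQ\le2$. From \eqref{eq:ode},
\[
 Q(0)=\alpha_0,\qquad Q_\rho=\frac{1-\rho}{2\rho}\,I-hI_\rho .
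\]

Let $0\le\rho\le1$. Since $\sqrt t\,e^{-t/2}\le e^{-1/2}$, we have
$I_\rho\le\frac52e^{-1/2}<\frac85$. Hence $y_\rho\le\frac45(1+\rho)$, and so
\[
 y\le1+\tfrac65\rho,\qquad t\le\tfrac12+\tfrac32\rho .
\]
The inequalities $h\le2e^{\rho/2}$ and $5/\sqrt2>e^{5/4}$ now give
\[
 hI_\rho=5h^{-1/2}e^{-t/2}y\ge e^{1-\rho}y\ge(2-\rho)y .
\]
As $y$ is increasing, \eqref{eq:ode} also gives
$I\le5\cdot2^{-3/2}\rho y\le2\rho y$. Therefore $Q_\rho\le-y\le-\alpha_0$. It
follows that $Q\le\alpha_0(1-\rho)$ and
$yQ\le(1+\frac65\rho)(1-\rho)<2$ on $[0,1]$. For $\rho\ge1$ we have $Q_\rho<0$,
so $Q\le Q(1)\le0$. This proves \eqref{eq:test}.

\emph{The other harmonics.} For every $\alpha_0$, the bound
$(t-1)e^{-t/2}\le2e^{-3/2}<9/20$ gives
\begin{equation}\label{eq:K}
 K=10(h-1)h^{-3/2}(t-1)e^{-t/2}\le\tfrac92(h-1)h^{-3/2}.
\end{equation}
If $\nu\ne0$, then $u=O(r)$ at the axis. Put $\chi=(1-\rho/14)_+$. Expanding the
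nonnegative integral $\int|u'-\chi u/r|^2\delta^{-2}r\,dr$ and integrating by
parts, we obtain from \eqref{eq:harmonic}
\[
 m[a]\ge\int(W-K)|u|^2\,\frac{r\,dr}{\delta^2},\qquad
 W=1+\frac{1-\chi^2}{\rho}+\frac{2\chi}{1+\rho}-2\chi_\rho .
\]
It remains to show that $W\ge K$. For $h>16$ we have $W=(h-1)/(h-2)$. The claim
follows from \eqref{eq:K} and $h^{3/2}\ge\frac92(h-2)$, which holds at $h=16$ and
persists by differentiation. For $2\le h<16$, use $1/(h-1)\ge h^{-1}+h^{-2}$ and
$h^{-1/2}\le\frac15+\frac5{4h}$ to get
\[
 W=\frac87+\frac{15}{7(h-1)}-\frac{h-2}{196}
 \ge\frac{226-h}{196}+\frac{15}{7h}+\frac{15}{7h^2},\qquad
 K\le\frac9{10}+\frac{189}{40h}-\frac{45}{8h^2}.
\]
With exact decimal coefficients,
\begin{align*}
 196h^2(W-K)&\ge-h^3+49.6h^2-506.1h+1522.5\\
 &\ge-h^3+49h^2-510.25h+1521=(h-6.5)^2(36-h)\ge0 .
\end{align*}
Thus $m_\acc\ge m_\num\ge0$, and Theorem~\ref{thm:main}(ii) applies. The index
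bound holds because $m_\num-m$ has rank one.
\end{proof}

By Theorem~\ref{thm:main}(i), the conclusions of Theorems~\ref{thm:z},
\ref{thm:theta} and \ref{thm:screw} about the spectrum also hold on the
constrained and accessible spaces.

\end{document}
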